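# How Many Ways Can You Fold a Map? Counting and Sampling Meanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $1\times(2n+1)$ map folds into a stack, with its first panel on top and its last panel at the bottom, in $M_n$ ways, where $M_n$ is the number of meanders of order $n$. The published algorithms that count these foldings, or provably draw one at random, take exponential time. We give randomized algorithms that approximate $M_n$ within a factor $1\pm\varepsilon$, and sample a meander within distance $\varepsilon$ of uniform, in time $n^{O(\log n)}\varepsilon^{-O(1)}$ for every $n$.

The time is polynomial if the algorithm may choose the order between $n$ and $O(n^2)$. It is polynomial for every $n$ if the meander numbers have the power-law asymptotics predicted in physics. Unconditionally, their growth constant can be computed within $\varepsilon$ in time polynomial in $1/\varepsilon$.

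## 1 Introduction

> In how many ways can a strip of postage stamps be folded onto a single stamp?
>
> — after É. Lucas (1891) [17]

Arkin et al. [4] studied when a map with prescribed creases can be folded. They contrasted this with the older question of how many foldings a map has, which is unsolved even for one row of panels [17, 18, 21]. We treat that question algorithmically, for a one-row map whose two end panels must finish on the outside.

Look at such a folding of $2n+1$ panels edge-on, and push a needle through the stack. Remove the bottom panel and join the two loose ends. The result is a *meander of order $n$*: a simple closed curve that crosses a line $2n$ times, taken up to deformation. This construction is a bijection. The counts $M_n$ begin $1,2,8,42,262$, and we write $\mu=\lim M_n^{1/n}$.

**Motivation.** Meanders describe how two closed curves can meet on a sphere, and they are a standard model of a folded polymer. Di Francesco, Golinelli and Guitter [7] predict that $M_n\sim c\mu^n n^{-\alpha}$ with $\alpha=(29+\sqrt{145})/12$. Borga, Gwynne and Sun [5] conjecture a scaling limit for uniform meanders. Testing such predictions requires counts and samples at large orders.

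**Related Work.** Jensen's transfer-matrix algorithm [14] computes $M_n$ exactly in exponential time. Golinelli [11] used Monte Carlo methods without a polynomial guarantee. Heitsch and Tetali [13] introduced Markov chains on meanders and left their mixing times open. The bounds $11.380\le\mu\le12.806$ are due to Albert and Paterson [1] and to Caroppo et al. [6]. Argunov [3] proves that $M_{n+1}/M_n\to\mu$. For self-avoiding walks, Randall and Sinclair [20] gave algorithms that are polynomial under a power-law hypothesis.

We borrow several ideas. Our encoding of meanders combines Temperley's orientation of spanning trees [16] with a standard bijection for bipolar orientations [8, 9], and we claim no novelty for it. Our inequalities use reflection positivity [10]. Our estimator is a random sketch in the tradition of [2], in the tensor-train form of [19]; see [12] for sketches of tensor networks. We pass from counting to sampling as in [15].

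**Summary of Our Results.** All algorithms are randomized, and sampling error is measured in total variation (see Table 1).

1. In time polynomial in $n$ and $1/\varepsilon$, we estimate $M_n$ with additive error $\varepsilon\mu^n$, and we sample with error $\varepsilon\mu^n/M_n$ (Theorem 5.3).
2. Every interval $[n,Cn^2]$ contains a $j$ with $M_j\ge\mu^j j^{-C}$. Moreover, $M_n\ge\mu^n n^{-O(\log n)}$ for every $n\ge2$ (Theorems 6.1 and 6.2).
3. Together these give the running times below (Corollary 6.3).

| Task | Earlier work | This paper |
|---|---|---|
| $M_n$ within a factor $1\pm\varepsilon$ | exponential | $n^{O(\log n)}\varepsilon^{-O(1)}$ |
| Sample at order $n$ | exponential | $n^{O(\log n)}\varepsilon^{-O(1)}$ |
| Both, at some order in $[n,Cn^2]$ | exponential | $(n/\varepsilon)^{O(1)}$ |
| $\mu$ within $\varepsilon$ | numerical bounds | $\varepsilon^{-O(1)}$ |

*Table 1. Unconditional results.*

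We cut a meander recursively into pieces with long boundaries. A direct dynamic program would need exponentially many boundary states, so we compress each boundary with random matrices. The error is governed by the number of surfaces obtained by gluing a piece to a mirrored piece. The main work is to choose the cuts so that these surfaces grow no faster than meanders do.

## 2 Definitions

The letters $c$ and $C$ denote positive absolute constants. Put $\rho=\sqrt\mu$ and $m_n=M_n/\mu^n$. The classical inequality $M_{i+j}\ge M_iM_j$ (see [1, 3]) gives $m_{i+j}\ge m_im_j$ and $\mu^{-n}\le m_n\le1$.

### 2.1 Networks

A *network*, or plane bipolar orientation, is a plane acyclic multigraph with one source and one sink, both on the outer face. These are its *poles*, called the *bottom* and the *top*. We write $u\le v$ if there is a directed path from $u$ to $v$. A *down-set* is a vertex set closed downward in this order.

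We use standard facts from [9]. The in-edges at a vertex are consecutive, as are its out-edges. Thus each non-pole vertex has a left and a right *lateral* corner. Every face is bounded by two directed paths, its *sides*. The dual, directed from left to right with the outer face split in two, is acyclic.

A *lens* is a network whose two outer sides are distinct and meet only at the poles. A vertex is *odd* if its nonzero in- and out-degrees are odd. A face is *odd* if both its sides have odd length. A network is *odd* if all its vertices and faces are, including the outer face.

**Lemma 2.1.** *Every odd network has an odd number of edges. Those with $2n-1$ edges are in polynomial-time bijection with meanders of order $n$.*

*Proof.* By [8, 9], networks with $e$ edges correspond to rooted quadrangulations with $e$ bounded faces whose inner edges are oriented so that the four outer vertices have out-degree 0 and all others have out-degree 2. The vertices of the quadrangulation are the vertices and faces of the network, with the outer face counted twice. Its edges are the corners of the network. A vertex points along its two lateral corners, and a bounded face points along its bottom and top corners.

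The network is therefore odd exactly when all degrees in the quadrangulation are even and the two out-edges at each inner vertex are separated by an odd number of faces. Even degrees let us color the edges red and blue, alternating around each vertex and face, with the root edge red. The second condition then says that every inner vertex has one out-edge of each color.

The dual of the colored quadrangulation consists of disjoint red closed curves crossing disjoint blue ones at $e+1$ points. Meanders are the case of one curve of each color. The components of the red subgraph are deformation retracts of the regions into which the blue curves cut the sphere.

If there is one blue curve, these components are two trees. Deleting the two red outer edges leaves four trees, each containing one outer vertex. They have exactly one orientation of the required kind.

Conversely, suppose the orientation exists. A red component with no outer vertex has as many edges as vertices, so its region is not a disk. The regions form a tree whose leaves are disks, and the outer vertices lie in two adjacent regions. Hence this tree is a single edge, and there is one blue curve. The same arguments apply with the colors exchanged. ∎

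**Lemma 2.2.** *Let $X$ be a lens enclosed by two directed paths of a network $G$. A directed path that leaves $X$ and returns does so on the same side. Hence $X$ and $G$ induce the same order on the vertices of $X$.*

*Proof.* Join the bottom of $G$ to that of $X$, and the top of $X$ to that of $G$, by directed paths. Together with $X$, they separate left from right. A path that leaves $X$ and returns cannot cross either of them without creating a directed cycle. ∎

**Lemma 2.3.** *Consider lenses with $e$ edges whose bounded faces, interior vertices and poles are odd. Require that both sides have length $\ell$, and that corresponding vertices of the two sides agree in the parities of their in- and out-degrees. There are at most $C^\ell\rho^e$ such lenses.*

*Proof.* Attach a directed path of length $2\ell$ above the top, and make the same additions outside both sides. First double the side edge entering each side vertex of even in-degree. Then, working downward, join each side vertex of even out-degree to the next or next-but-one vertex of the new path, whichever makes the new face odd.

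The poles and the new vertices receive extra edges in pairs. After adding one more edge at the top if necessary, we have an odd network with $e+O(\ell)$ edges. This network and the original parities determine the lens. Apply Lemma 2.1. ∎

### 2.2 Seams and tensors

Give each vertex an independent fair coin. For $w<b$, list from left to right the out-edges of $w$ whose heads are $\le b$. The *median edge toward $b$* is the middle one, with the coin deciding between two middles. The same rule makes sense for any down-set in place of $\{v:v\le b\}$.

A *seam* is a directed path along which we cut. It is *median* if at each inner vertex it takes the median edge toward its last vertex. A single edge is always median.

Let $w$ be an inner vertex of a seam ending at $b$. On one side of the seam, suppose $w$ has $i$ in-edges and $o$ out-edges, and that $k$ of these out-edges have heads $\le b$. The *letter* of $w$ on that side is
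$$\varphi(w)=\bigl(\mathbf e_{i\bmod2,\;o\bmod2,\;k}+\mathbf e_{i\bmod2,\;o\bmod2,\;k+1}\bigr)/\sqrt2,$$
where the vectors $\mathbf e$ are orthonormal. The left and right letters satisfy
$$\langle\varphi_L(w),\varphi_R(w)\rangle=\mathbf 1[w\text{ is odd}]\cdot\Pr[\text{the seam takes the median edge at }w].\tag{1}$$

A *framed lens* is a lens with odd bounded faces and odd interior vertices whose sides are divided into paths called *runs*. The ends of the runs are *marks*. Each run carries a down-set that contains it and is generated by at most three vertices. This down-set defines the inner letter at each unmarked vertex of the run.

A *cap* is defined likewise, with three differences: it may be any network, only one side is divided into runs, and every vertex off that side is odd. The *size* of a framed lens or cap is its number of edges, with edges of runs counted as $1/2$.

Its *class* records the size, the lengths of the sides and runs, the degree parities at the marks, and the intersection of each down-set with each side. There are $(A+2)^{O(r)}$ classes with $r$ runs and size at most $A$.

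The *tensor* of a subset of a class is the sum, over its members, of the tensor product of the letters at the unmarked vertices of the runs. Its entries are nonnegative. We write $\|T\|$ for the Euclidean norm.

**Lemma 2.4.** *Suppose that, for every graph $G$ in a finite family and every outcome of the coins, we cut $G$ into framed lenses and caps. Suppose every run is part of a median seam and has odd inner vertices. Call the list of classes, together with the way their runs are glued, a* pattern. *Then the number of graphs is at most the sum, over patterns, of the contraction of the tensors of the regions that occur.*

*Proof.* Give each run the down-set of the last vertex $b$ of its seam. Within a region, this set is generated by its last vertex on each side and possibly $b$ itself.

Fix $G$. Every outcome of the coins agrees with some framed cutting of $G$, so the probabilities of agreement sum to at least 1. By (1), the probability of agreement at the unmarked vertices is the corresponding term of the contraction. The framed regions and the pattern determine $G$. ∎

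We also use repeated Cauchy–Schwarz in the following form. If every index occurs in at most two of the tensors $T_1,\dots,T_s$, then summing over the shared indices gives a tensor $T$ with
$$\|T\|\le\|T_1\|\cdots\|T_s\|.\tag{2}$$
The same product bounds $\sum_x\|T(x)\|$, where $T(x)$ is obtained by fixing some of the shared indices to the values $x$. To see this, apply (2) for each $x$, and then again to the tensors of partial norms.

## 3 Reflection Bounds

Throughout this section, $T$ is the tensor of a subset of a class of size $A$ with $r$ runs.

**Lemma 3.1.** *For caps, $\|T\|\le(A+2)^{O(r)}\rho^A\,m_{\lfloor A\rfloor+1}^{1/2}$.*

*Proof.* Expand $\|T\|^2$ as a sum over pairs $X,Y$. Glue $X$ to the mirror image of $Y$ along the runs. In a nonzero term all vertices of the glued network are odd: at marks because the classes agree, and elsewhere on the runs by (1).

Corresponding down-sets of $X$ and $Y$ agree on the common side. Their union is therefore a down-set of the glued network, with at most six generators. The term is the probability that every run obeys the median rule for its down-set.

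Given the glued network, the first edges of the runs, and the generators, the coins determine the runs. Hence each glued network contributes at most $(A+2)^{O(r)}$. It has $2A$ edges, and it is odd or becomes odd when an edge is added at its top. Apply Lemma 2.1. ∎

**Lemma 3.2.** *For framed lenses, regard $T$ as a matrix from the letters of one side to those of the other. Then $\|T\|_{\mathrm{op}}\le(A+2)^{O(r)}\rho^A$.*

*Proof.* We have $\|T\|_{\mathrm{op}}^{2k}\le\operatorname{tr}(TT^{\mathsf T})^k$. A term of the trace places $2k$ lenses side by side, alternately mirrored. Leave the outermost two sides unglued, retaining only the equality of their parities. The poles of the result are odd, so it is counted by Lemma 2.3, with $\ell\le2A$ and $e=2kA+\ell$.

Consider a glued run and its two down-sets. By Lemma 2.2, and because these sets agree on the common side, an out-edge of the run enters one of them exactly when its head lies below one of their generators in the glued network. As before, each network contributes at most $(kA+2)^{O(kr)}$. Take $k=\lceil2A\rceil$ and extract the $2k$-th root. ∎

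To bound the Euclidean norm we need a geometric condition. A *zigzag* is an increasing sequence of non-pole boundary vertices that alternates between the sides. A lens is *one-way* if, for one of its sides, no non-pole vertex of that side lies below a non-pole vertex of the other.

**Lemma 3.3.** *If all zigzags in the lenses have at most $\beta$ terms, then*
$$\|T\|\le(A+2)^{O(r+\beta)}\rho^A.$$
*If the lenses are one-way, this bound may be multiplied by $\max_{A\le j\le2A+1}m_j^{1/4}$.*

*Proof.* Let $y_1$ be the second vertex of one side. Alternating sides, let $y_{i+1}$ be the first vertex with $y_{i+1}\ge y_i$. Stop at the first $q\ge2$ for which $y_q$ is the top. Then $q\le\beta+2$, and for a one-way lens a suitable starting side gives $q=2$. By the triangle inequality, we may assume that the $y_i$ have the same positions in all the lenses.

Expand $\|T\|^2$ and glue $X$ to the mirror image of $Y$ along both sides. This gives an acyclic graph $D$ on the sphere with $2A$ edges, one source and one sink. All its faces and non-pole vertices are odd. As in Lemma 3.1, each $D$ contributes at most $(A+2)^{O(r)}$. We count the graphs $D$ by cutting their duals.

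Let $H$ be the dual of $D$, directed from left to right. Its vertices and faces are odd, except for two *polar* faces bounded by directed cycles. Every directed cycle of $H$ is dual to a directed cut of $D$, so it winds once around the poles, always in the same direction. Hence the lift of $H$ to the universal cover of the sphere minus the poles is acyclic. We define median seams in this lift, using one coin per vertex of $H$. Write $v^+$ for the translate of $v$ by one turn.

Let $e_i$ be the side edge entering $y_i$, and let $f_i$ be a face of $D$ incident with it. For $i<q$, the vertices that are $\ge y_i$ in $X$ or in $Y$ form an upward-closed set in $D$. This set and its complement are connected, and both $e_i$ and $e_{i+1}$ enter it. Thus $f_i$ and $f_{i+1}$ lie on a common directed cycle of $H$. Also, $f_1$ lies on the polar face of the source and $f_q$ on that of the sink.

Start with a cycle $Z$ made of median seams from $f_1$ to $f_2$ and on to $f_1^+$. Call its source side the inside, and process $f_3,\dots,f_q$ in order.

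If $f_i$ is on or inside $Z$, do nothing. Otherwise the cycle through $f_{i-1}$ and $f_i$ meets $Z$ at some $y$, and in the lift $y<f_i<y^+$. Let $a$ be the last vertex of the lifted $Z$ below $f_i$, and $b$ the first above it. Then $y\le a<b\le y^+$. Median seams from $a$ to $f_i$ to $b$ meet $Z$ only at their ends and enclose a lens with it. Reroute $Z$ along these seams.

At the end $f_q$ lies on $Z$. The part inside the first cycle, opened at $f_1$, is a cap. So is the part outside the last cycle, opened at $f_q$. Between them lie at most $q-2$ lenses, and there are $O(q)$ runs in all.

For each pattern, the contraction in Lemma 2.4 has the form
$$\langle T_{\rm out},\,T_s\cdots T_1T_{\rm in}\rangle,$$
where each $T_i$ acts on some of the indices. Lemmas 3.1 and 3.2 bound the number of graphs by $(A+2)^{O(q)}\rho^{2A}$.

If $q=2$, there are only two caps, and the larger has size between $A$ and $2A$. Lemma 3.1 then supplies the extra factor. ∎

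## 4 Cutting a Network

We now build a recursive decomposition whose pieces have few runs and short zigzags.

### 4.1 Diagrams

Take an odd network with $2n-1$ edges and add an edge from bottom to top on each side. Call all these edges *real*. Inside each bounded face, add *ghost* edges from its bottom:

- one of kind C to its top;
- one of kind L to each other left-side vertex at odd distance at least 3;
- one of kind R to each such right-side vertex.

The result is a *diagram of order $n$*. It has $\Theta(n)$ faces, and the ghosts do not change the order.

Written as (left side | right side), each face is (real | C), or ($x$, real, real | $y$) with $x\in\{\text{real},\mathrm L\}$ and $y\in\{\mathrm L,\mathrm C\}$, or a mirror image of one of these with R in place of L. Conversely, consider a lens with real sides whose faces are all on this list. Its faces group into fans around the C edges, so it arises from a unique ghost-free lens with odd faces.

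Parities, letters and median edges refer to real edges only. From now on a seam is a single edge or a path of real edges. For a region bounded by $r$ runs, make its boundary ghosts real and delete its other ghosts. This preserves the order, leaves the faces odd, and adds $O(r)$ to the size. It can be undone given the kinds of the boundary ghosts. Thus Sections 2 and 3 apply to these regions.

For $a<b$, the *route* from $a$ to $b$ takes the leftmost edge out of $a$, real or ghost, whose head is $\le b$. It then takes median edges toward $b$. We regard its first edge as one seam and the rest, if any, as another.

**Lemma 4.1.** *Let $p<q$ be non-pole vertices on the left side of a lens, and suppose the order interval $[p,q]$ avoids the right side. There is exactly one face whose left side has an inner vertex in $[p,q]$, whose bottom is not $\ge p$, and whose top is not $\le q$.*

*Proof.* Let $\Pi$ be the rightmost path from $p$ to $q$. An edge leaving $\Pi$ on the right has head $\not\le q$. An edge entering it from the right has tail $\not\ge p$.

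Let $z$ be the first vertex of $\Pi$ whose rightmost out-edge is not in $\Pi$, and let $f$ be its right lateral face. The left side of $f$ leaves $\Pi$ at $z$. It cannot begin on $\Pi$, because earlier vertices have no out-edge on the right. So $f$ has the required properties.

Any face with these properties lies to the right of $\Pi$, and its left side enters and leaves $\Pi$. It leaves at or after $z$. If it enters at or before $z$, it is $f$.

Otherwise some edge enters $\Pi$ from the right after $z$. Extend that edge backward to the bottom, and extend the edge leaving at $z$ forward to the top. By planarity these two paths meet off $\Pi$. The meeting point lies in $[p,q]$, contradicting the choice of $\Pi$. ∎

### 4.2 The decomposition

A *piece* is a lens arising in the following procedure. Its runs are the maximal parts of its sides that lie within one seam. The initial lens has two runs.

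For a non-pole boundary vertex $z$, let $\pi(z)$ be the last vertex of the opposite side that is $\le z$.

**Step 1.** If the piece is a face, stop. Otherwise suppose its left side has at least as many runs as its right side; the other case is the mirror image. If the left side has at least three runs, let $p<q$ be the marks dividing them into three nearly equal groups.

Let $f$ be the face given by Lemma 4.1 if that lemma applies. Otherwise let $f$ be the face containing the first edge of the left side. Cut along the edges of $f$, and add up to two routes:

- If the top $v$ of $f$ is interior to the piece, let $v_L,v_R$ be the first vertices above it on the two sides. Cut along the route from $v$ to $v_R$ if $v_R<v_L$, and to $v_L$ otherwise.
- If the bottom $u$ of $f$ is interior, let $u_L,u_R$ be the last vertices below it on the two sides. Cut along the route to $u$ from $u_R$ if $u_R>u_L$, and from $u_L$ otherwise.

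Send all resulting pieces to Step 2.

**Step 2.** Let $z^*$ precede the top on the left side. If $z^*$ or $\pi(z^*)$ is the bottom, go to Step 3. Otherwise put $a=\pi(z^*)$, and let $b$ be the first left-side vertex above $a$. Cut along the route from $a$ to $b$. The upper piece goes to Step 3, and the lower piece repeats Step 2.

**Step 3.** Perform the mirror image of Step 2, sending the finished pieces to Step 1.

The procedure ends with single faces. The finished pieces of Steps 2 and 3 are one-way. The choices of endpoints, together with Lemma 2.2, give the following property:

($*$) Every vertex strictly between the ends of a route in the order is interior to the piece being cut.

**Lemma 4.2.** *Every piece has $O(1)$ runs.*

*Proof.* Step 1 adds $O(1)$ runs. Each of Steps 2 and 3 adds at most four, since every cut sends the previous route entirely into the upper piece.

Suppose Step 1 starts with $K\ge6$ runs. We claim that after Step 2 every piece other than $f$ avoids one of the three groups.

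Each piece made in Step 1 either avoids the middle group or meets the old left side in a single subpath. Indeed, only a piece to the right of $f$ could meet it in two subpaths. If $f$ comes from Lemma 4.1, such a piece avoids the middle group. Otherwise $f$ begins at the bottom, and there is only one subpath.

A single subpath avoids the first or last group unless it contains $p$ and $q$ as inner vertices. In that remaining case, $[p,q]$ contains a vertex of $f$ or of the old right side that is not on the old left side. A path from $p$ to $q$ through this vertex meets the right side of the new piece, so $\pi(p)<\pi(q)$ there. Step 2 therefore makes a cut ending after $p$ and no later than $q$. This proves the claim.

One round thus replaces $K$ by at most $K-\lfloor K/6\rfloor+O(1)$. ∎

**Lemma 4.3.** *Any $k\ge1$ seams of the decomposition of a lens can be completed by $O(k)$ routes to a subdivision into lenses with $O(k)$ runs in total. If the original lens is a whole diagram, a resulting lens with $r$ runs has zigzags of length $O(r)$.*

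*Proof.* Start with the seams and the outer boundary. While this subgraph has a sink $v$ other than the top, add a route from $v$ to a minimal vertex of the subgraph strictly above $v$. Treat sources symmetrically. At most $2k$ routes are needed, and the result is a network, so its faces enclose lenses.

Of any two seams, one is a single edge or has no vertex of the other strictly between its ends in the order. This follows from ($*$) and from the choice of the new routes. Hence a zigzag has at most five terms on a fixed pair of runs. As it ascends, that pair changes at most $r$ times. ∎

**Lemma 4.4.** *Let $1\le L\le F$. A lens with $F$ faces can be cut by $O(F/L)$ median seams into lenses with at most $L$ faces each, with the properties in Lemma 4.3.*

*Proof.* Work upward in the decomposition tree. Whenever a node has more than $L$ remaining leaves below it, select it and remove those leaves. At most $F/L$ nodes are selected. Deleting them leaves components with at most $L$ leaves each.

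Take all seams that bound a selected piece or are cut in one. By Lemma 4.2 there are $O(F/L)$ of them, and they separate faces belonging to different components. Apply Lemma 4.3. ∎

## 5 Counting and Sampling

Fix $n\ge2$. A *derivation* is a diagram of order $n$ with its decomposition, under two relaxations. After its first edge, a route may follow any real path to its end. Also, inner vertices of seams need not be odd.

Its *weight* has a factor $\langle\varphi_L(w),\varphi_R(w)\rangle$ for each inner vertex $w$ of a seam. For each route with two seams, it has a further factor: the probability that the second seam starts with the median edge.

By (1), the weight is zero unless all vertices are odd. In that case it is the probability that the coins produce this decomposition. Thus the derivations of each meander have total weight 1, and all derivations together have weight $M_n$. Lemmas 4.2 and 4.3 depend only on the order, so they hold for derivations.

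### 5.1 A grammar for derivations

Number the faces in their order as leaves of the decomposition tree, so that every piece is an interval of faces. The *name* of a seam consists of the interval of the piece in which it is cut, its index among the seams of that cut, and its length. There are $n^{O(1)}$ names, and no derivation uses one twice.

**Lemma 5.1.** *Derivations correspond bijectively to the parse trees of a grammar computable in time $n^{O(1)}$. Each production glues $O(1)$ pieces. The letter of a seam vertex on a given side is determined by the production in which it first becomes a mark on that side, or by a leaf if it never does.*

*Proof.* The symbols are *types* of pieces. A type records:

1. the next step, the interval of faces, and the number of real edges;
2. for each run, its seam's name, its position in that seam, its kind, and whether it is the first edge of a route;
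3. for each run on a route, and each mark that is an inner vertex of a route, the down-set of that route's end, given by its last vertex, if any, on each side;
4. at each mark, the numbers of interior real in-edges and out-edges, and the number of these out-edges entering its recorded down-set;
5. a list of *queries*, each an assertion of the form $\pi(z)=y$.

By Lemma 4.2, items 1–4 take $O(\log n)$ bits. We describe the productions and show that $O(1)$ queries suffice.

A production guesses the shape of the cut and the types of the children. It adds up their counts, which determines the letters at the new marks. It checks oddness at newly created seam ends and supplies the probability factor at the second vertex of a route.

A leaf checks that it is a permitted face and that its counts and queries are true. The leaf to the left of the first edge of a route also checks that this edge is the leftmost choice. This test is local, because the out-edges leading to a given vertex are consecutive. The root has two real edges as its sides, odd poles, $2n+1$ real edges, and no queries.

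It remains to check the order conditions and to pass down the correct down-sets.

*Step 1.* All conditions concern the down-sets of $O(1)$ vertices $z$ on the boundaries of the children. Guess the last vertex $\le z$ on each side of each child, and call these vertices *tips*. The guess is correct exactly when:

- the guessed set contains $z$;
- in each child, the guessed boundary vertices are exactly those $\le$ its tips;
- every tip other than $z$ is strictly below another tip within some child.

The first two conditions force the guess to contain every boundary vertex $\le z$. The third, by acyclicity, forces every tip to be $\le z$. These tests need two queries per child. The same method checks the parent's queries. Thus Step 1 multiplies the number of queries by a constant and adds a constant.

*Step 2.* The cut is correct exactly when $\pi(z^*)=a$ in the upper child and $a\not\le b^-$ in the lower child, where $b^-$ precedes $b$ on the left side. This takes one query in each. The query at $b^-$ is answered by the next repetition of Step 2.

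An inherited query at a left-side vertex $z\ge b$ has answer $a$. One at $z<b$ passes to the lower child.

A query at a right-side vertex $z\le a$ passes to the lower child. For $z>a$, we ask for $\pi(z)$ in the upper child. If the answer $y$ is an inner vertex of the route or equals $a$, we then ask for $\pi(y)$ in the lower child. So each right-side query gives at most one in each child.

Restricting a recorded down-set needs at most one right-side query, in the upper child, to locate its last vertex on the route.

Consequently, queries do not accumulate in the lower child. Each finished piece of Step 2 has at most one left-side query. By the mirror argument, each finished piece of Step 3 has at most two queries plus one per recorded down-set. This absolute bound is restored in every round.

In a derivation, the true values determine all guesses. Conversely, in a parse tree the counts and queries are true by induction from the leaves. The down-sets are then correct by induction from the root, so the tree is a derivation. ∎

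### 5.2 The estimator

Let $Q$ be a perfect square. For each seam name, position $j$ and basis vector $\lambda$, draw a $Q\times Q$ matrix $g_j(\lambda)$. All entries are independent and uniform in $\{\pm1,\pm\sqrt{-1}\}$. For a letter $\varphi$ put
$$G_j(\varphi)=Q^{-1/2}\sum_\lambda\varphi(\lambda)\,g_j(\lambda).$$

For a seam with inner vertices $w_1,\dots,w_\ell$, replace its product of inner products by
$$\frac1Q\Bigl\langle G_1(\varphi_L(w_1))\cdots G_\ell(\varphi_L(w_\ell))\mathbf 1,\;G_1(\varphi_R(w_1))\cdots G_\ell(\varphi_R(w_\ell))\mathbf 1\Bigr\rangle.\tag{3}$$
Here $\mathbf 1$ is the all-ones vector and the inner product is Hermitian. Let $\widehat M$ be the sum of the modified weights of all derivations.

We can compute $\widehat M$ exactly in time $(nQ)^{O(1)}$. A run contributes the product of the matrices at its unmarked vertices, conjugated on one side of the seam. For each type, store the weighted sum over its parse trees of the tensor product of these run matrices. This array has $Q^{O(1)}$ entries. By Lemma 5.1, it is obtained from the children's arrays by multiplying in the matrices at the new marks and closing the new seams as in (3). All numbers lie in $\mathbb Q(\sqrt2,\sqrt{-1})$ and have polynomial length.

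**Lemma 5.2.** *If $Q\ge n^{2C}$, then $\mathbb E|\widehat M-M_n|\le n^C\mu^n/\sqrt Q$.*

*Proof.* The expectation of (3) is the original product of inner products. Distinct seams use independent matrices, so $\mathbb E\widehat M=M_n$.

Expand $\mathbb E|\widehat M|^2$ over pairs of derivations. All coefficients are nonnegative, and the random entries satisfy
$$0\le\mathbb E[g_a\bar g_b\bar g_cg_d]\le\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}.$$
The first term pairs left with right within each derivation. The second pairs left with left and right with right across the two derivations. Let $J$ be the set of named positions at which we take the second term.

Let $s(J)$ count the positions $j$, over all names, for which exactly one of $j-1,j$ belongs to $J$. Position 0 never belongs to $J$, because the two sides of (3) share their first index. At each such change, four matrix indices must coincide instead of forming two pairs. This loses a factor $Q$. Hence
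$$\mathbb E|\widehat M|^2\le\sum_JQ^{-s(J)}\|F_J\|^2.$$
Here $F_J$ is the weighted sum of the derivations containing the names in $J$, with $\langle\varphi_L,\varphi_R\rangle$ replaced by $\varphi_L\otimes\varphi_R$ at the positions in $J$. Since $F_\varnothing=M_n$,
$$\mathbb E|\widehat M-M_n|\le\sum_{J\ne\varnothing}Q^{-s(J)/2}\|F_J\|.\tag{4}$$

Suppose $J$ involves $k$ names. Group the derivations by their underlying graph and the courses of these $k$ seams. The coins determine the rest of the decomposition. So the other weight factors sum to at most 1, and they vanish unless all vertices off these seams are odd.

Complete the $k$ seams by Lemma 4.3, and apply the argument of Lemma 2.4 to the added routes. It bounds $F_J$ entrywise by a sum of $n^{O(k)}$ contractions of lens tensors, with the indices in $J$ left open. If a position in $J$ becomes a mark, we record its two basis vectors in the pattern. There are only $O(k)$ such positions.

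The lenses have total size $2n+O(k)$. Their numbers of runs and their zigzag bounds sum to $O(k)$. By (2) and Lemma 3.3,
$$\|F_J\|\le n^{O(k)}\mu^n.$$

For one seam, the sum of $Q^{-s/2}$ over nonempty sets of positions is $(1+Q^{-1/2})^\ell-1\le2\ell/\sqrt Q$. There are $n^{O(1)}$ names, so (4) is at most
$$\mu^n\sum_{k\ge1}\bigl(n^{O(1)}/\sqrt Q\bigr)^k.\qquad∎$$

**Theorem 5.3.** *In time $(n/\varepsilon)^{O(1)}$, randomized algorithms can estimate $M_n$ with expected absolute error at most $\varepsilon\mu^n$, and can sample a meander of order $n$ within distance $\varepsilon/m_n$ of uniform.*

*Proof.* The first claim follows from Lemma 5.2.

For the second, expand each inner product in the basis. Every inner seam vertex now carries a basis vector as a *label*, and all weights are nonnegative. It suffices to sample a labeled derivation with probability proportional to its weight.

Work downward from the root. At a piece whose type and boundary labels are known, choose its production, then the labels on its new seams one at a time, and then recurse.

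A *state* $x$ consists of the type, the boundary labels, and the choices made so far at that piece. The total weight of derivations through $x$ factors as $W(x)U(x)$. The outside factor $W$ depends only on the type and the boundary labels. An exact sampler moves from $x$ to a successor $x'$ with probability $U(x')/U(x)$.

We compute $\widehat U(x')$ by the estimator above, with fresh randomness. At fixed labels it uses the exact coordinates of the letters, and it treats the unlabeled part of a new seam as a shorter seam. We choose $x'$ with probability proportional to $\max(\operatorname{Re}\widehat U(x'),0)$. If the process fails, we output a fixed meander.

Fix a type, a production and the number of labels chosen. Summing over all such states,
$$\sum_{x'}W(x')\,\mathbb E|\widehat U(x')-U(x')|\le n^{O(1)}\mu^n/\sqrt Q.\tag{5}$$
Indeed, (4) holds for each $x'$, with $F_J(x')$ restricted to derivations through $x'$. Add the $O(1)$ seams carrying fixed labels to the $k$ seams named in $J$. The fixed labels are then shared indices, apart from $O(k)$ of them at marks, which we record in the pattern. The second form of (2) gives $\sum_{x'}\|F_J(x')\|\le n^{O(k)}\mu^n$, and (5) follows as before.

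The expected error in one move from $x$ is at most $2\sum_{x'}\mathbb E|\widehat U(x')-U(x')|/U(x)$. The exact sampler visits $x$ with probability $W(x)U(x)/M_n$. Couple the two samplers until they first differ, and sum (5) over the polynomially many types, productions and stages. The total error is at most $n^{O(1)}/(m_n\sqrt Q)$. ∎

## 6 Lower Bounds on Meander Numbers

To turn additive error into relative error, we bound $m_n$ from below.

**Theorem 6.1.** *For every $n\ge2$ there is a $j\in[n,Cn^2]$ with $m_j\ge j^{-C}$.*

*Proof.* We first show that a lens $X$ with $F$ faces and zigzags of bounded length contains a one-way piece with $\Omega(\sqrt F)$ edges.

Apply Step 2 to $X$, and separately apply Step 3 to $X$. Suppose all finished pieces have at most $h$ edges. Number the routes of Step 2 upward as $E_1,\dots,E_s$, with $E_i$ running from $a_i$ to $b_i$. They are vertex-disjoint, and $F\le(s+1)h$.

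The vertex $b_i$ lies on the left side of a piece from Step 3. Following that side gives a path with at most $h$ vertices from $b_i$ to a vertex $y$ on the right side of $X$. Every $E_j$ with $j>i$ and $a_j<y$ must meet this path. Hence $b_i<a_{i+h+1}$ whenever the latter exists, and
$$a_1<b_1<a_{h+2}<b_{h+2}<\cdots$$
is a zigzag. Therefore $s=O(h)$ and $F=O(h^2)$, as claimed.

Now fix a large $L$, and consider diagrams of order $N\gg L$. Lemma 4.4 cuts each into lenses with at most $L$ faces, with $O(N/L)$ runs in total. For suitable constants, the lenses with fewer than $cL$ faces or more than $C$ runs contain at most half of all faces. So $\Omega(N/L)$ lenses have at least $cL$ faces and $O(1)$ runs.

In each of these, use at most two more routes to cut out a one-way lens of size $\Omega(\sqrt L)$. The zigzag bound of Lemma 4.3 still holds, by ($*$).

Put $\delta=\max\{m_j:c\sqrt L\le j\le CL\}$. Planar maps are exponentially numerous in their number of edges, so there are $L^{O(N/L)}$ patterns. Lemma 2.4, inequality (2) and Lemma 3.3 give
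$$M_N\le\mu^N\bigl(L^C\delta^c\bigr)^{N/L}.$$
Taking $N$-th roots and letting $N\to\infty$ yields $\delta\ge L^{-O(1)}$. Choose $L$ to be a sufficiently large constant multiple of $n^2$. ∎

**Theorem 6.2.** *For every $n\ge2$, $m_n\ge n^{-O(\log n)}$.*

*Proof.* We may assume $n$ is large. Choose $N\in[n,Cn^2]$ by Theorem 6.1, and put $t=n-K\log N$ for a large constant $K$. In a diagram of order $N$, give each face a mass equal to half its number of real edges.

Maintain a current lens, initially the whole diagram. By Lemma 4.4, cut it into $O(1)$ lenses, each with at most half its faces. Order these from left to right, using acyclicity of the dual. Assign them to the left part until the next one would bring its mass above $t$. Recurse in that lens, and assign the later ones to the right part.

After $O(\log N)$ rounds the current lens is a face, which we assign to the right. The two parts are caps. They are separated by a directed path with $O(\log N)$ runs, each part of a median seam. The left cap has size between $t-2$ and $t+O(\log N)$, which is less than $n$ if $K$ is large. Lemmas 2.4 and 3.1 give
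$$N^{-C}\le m_N\le N^{O(\log N)}\max_{t-2\le j\le n}m_j^{1/2}.$$
Finally, $m_n\ge m_j\mu^{-(n-j)}$ and $n-j=O(\log n)$. ∎

**Corollary 6.3.** *There are randomized algorithms, each with failure probability at most $1/4$ for its estimate, that do the following.*

1. *Approximate $M_n$ within a factor $1\pm\varepsilon$, and sample a meander of order $n$ within distance $\varepsilon$ of uniform, in time $n^{O(\log n)}\varepsilon^{-O(1)}$.*
2. *Approximate $\mu$ within $\varepsilon$ in time $\varepsilon^{-O(1)}$.*
3. *Choose an order in $[n,Cn^2]$ and perform both tasks of part 1 at that order, in time $(n/\varepsilon)^{O(1)}$.*

*If $M_n\ge c\mu^n n^{-\alpha}$ for all $n$ and some constant $\alpha$, then part 1 takes time $(n/\varepsilon)^{O(1)}$.*

*Proof.* Part 1 and the last statement follow from Theorems 5.3 and 6.2 and Markov's inequality.

For part 2, estimate every $M_j$ with $K\le j\le CK^2$ within $\frac12j^{-C}\mu^j$. By Theorem 6.1 and the bound $m_j\le1$,
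$$\max_j|\widehat M_j|^{1/j}=\mu+O(\log K/K).$$
Take $K=O(\varepsilon^{-2})$.

For part 3, first approximate $\mu$ within $n^{-3}$. This determines every $\mu^j$ with $j\le Cn^2$ within a constant factor. Estimate the numbers $m_j$ for $j\in[n,Cn^2]$ and choose the largest. Higher accuracy in these steps makes their failure probability at most $\varepsilon/8$. By Theorem 6.1, the chosen order has $m_j\ge n^{-O(1)}$. Apply Theorem 5.3. ∎

## 7 Conclusion

Meanders can be approximately counted and sampled in quasi-polynomial time at every order, and in polynomial time at an order the algorithm finds for itself. The exponents in our polynomials are large, and we have not tried to make the method practical.

We have not proved a polynomial running time for every prescribed order. The only loss is in Theorem 6.2, where reaching an exact size takes $O(\log n)$ runs, each costing a polynomial factor. Any power-law lower bound on $m_n$ would remove this loss.

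Our results also do not cover foldings in which an end panel is buried inside the stack, or maps with more than one row. A buried end changes the parity structure on which the reflection bounds depend. Extending those bounds to it would give algorithms for Lucas's problem in its unrestricted form.

## References

1. M. Albert and M. Paterson. Bounds for the growth rate of meander numbers. *J. Combin. Theory Ser. A* 112 (2005).
2. N. Alon, Y. Matias and M. Szegedy. The space complexity of approximating the frequency moments. *J. Comput. System Sci.* 58 (1999).
3. I. Argunov. Two-weight enumeration and uniform ratio limits for closed meanders. arXiv:2611.35290.
4. E. Arkin, M. Bender, E. Demaine, M. Demaine, J. Mitchell, S. Sethia and S. Skiena. When can you fold a map? *Comput. Geom.* 29 (2004).
5. J. Borga, E. Gwynne and X. Sun. Permutons, meanders, and SLE-decorated Liouville quantum gravity. arXiv:2207.02319.
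6. S. Caroppo, G. Da Lozzo, G. Di Battista and J. Vihrovs. Faster planar graph algorithms for connectivity problems via meanders. arXiv:2610.11944.
7. P. Di Francesco, O. Golinelli and E. Guitter. Meanders: exact asymptotics. *Nuclear Phys. B* 570 (2000).
8. S. Felsner, É. Fusy, M. Noy and D. Orden. Bijections for Baxter families and related objects. *J. Combin. Theory Ser. A* 118 (2011).
9. H. de Fraysseix, P. Ossona de Mendez and P. Rosenstiehl. Bipolar orientations revisited. *Discrete Appl. Math.* 56 (1995).
10. J. Fröhlich, R. Israel, E. Lieb and B. Simon. Phase transitions and reflection positivity I. *Comm. Math. Phys.* 62 (1978).
11. O. Golinelli. A Monte-Carlo study of meanders. arXiv:cond-mat/9906329.
12. M. Heddes, I. Nunes, T. Givargis and A. Nicolau. Approximating tensor network contraction with sketches. arXiv:2603.07387.
13. C. Heitsch and P. Tetali. Meander graphs. *Proc. FPSAC* (2011), 469–480.
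14. I. Jensen. A transfer matrix approach to the enumeration of plane meanders. *J. Phys. A* 33 (2000).
15. M. Jerrum, L. Valiant and V. Vazirani. Random generation of combinatorial structures from a uniform distribution. *Theoret. Comput. Sci.* 43 (1986).
16. R. Kenyon, J. Propp and D. Wilson. Trees and matchings. *Electron. J. Combin.* 7 (2000).
17. É. Lucas. *Théorie des nombres.* Gauthier-Villars, 1891.
18. W. Lunnon. A map-folding problem. *Math. Comp.* 22 (1968).
19. B. Rakhshan and G. Rabusseau. Tensorized random projections. *Proc. AISTATS* (2020).
20. D. Randall and A. Sinclair. Self-testing algorithms for self-avoiding walks. *J. Math. Phys.* 41 (2000).
21. J. Touchard. Contribution à l'étude du problème des timbres poste. *Canad. J. Math.* 2 (1950).
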